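\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb, a4wide, hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\spin}{\mathfrak{s}}
\newcommand{\HSf}{\widehat{\mathit{HS}}_{\bullet}}
\newcommand{\HSb}{\overline{\mathit{HS}}_{\bullet}}
\newcommand{\Pin}{\mathrm{Pin}(2)}
\newcommand{\Rin}{\mathcal{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ainf}{\mathcal{A}_{\infty}}
\newcommand{\Cj}{\hat{C}^{\jmath}_{\bullet}}

\begin{document}

\title{A finite connected sum formula in $\mathrm{Pin}(2)$-monopole Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We replace Lin's $\Ainf$-tensor product formula for the $\Pin$-monopole Floer homology of a connected sum with a finite one. After determining the $\Ainf$-algebra of $S^3$, we show that the Floer group of a connected sum is the homology of an explicit differential on four copies of the tensor product of the Floer groups of the summands. We prove that the associated Eilenberg-Moore spectral sequence always collapses at the $E^4$ page, where it is concentrated in four columns. An example shows that both bounds are optimal. No assumption is made on the first Betti numbers.
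\end{abstract}

\maketitle

$\Pin$-monopole Floer homology was defined by Lin \cite{Lin} as the counterpart of Manolescu's invariants \cite{Man} in the framework of Kronheimer and Mrowka \cite{KM}. We will be concerned with its \textit{from} flavor. To a closed connected oriented three manifold $Y$ with a self-conjugate spin$^c$ structure $\spin$, this assigns a chain complex $\Cj(Y,\spin)$ whose homology $\HSf(Y,\spin)$ is a graded module over
\begin{equation*}
\Rin=\HSf(S^3)=\F[Q,V]/(Q^3),\qquad \deg Q=-1,\quad \deg V=-4,
\end{equation*}
where $\F=\mathbb{Z}/2\mathbb{Z}$. We work degree by degree, and therefore omit completions. We raise all Floer gradings by one, so that the unit of $\HSf(S^3)$ has degree zero, and we denote by $\langle n\rangle$ the shift raising degrees by $n$. The spin$^c$ structures will often be dropped from the notation.

In \cite{LinCS}, Lin makes $\Cj(S^3)$ into an $\Ainf$-algebra and each $\Cj(Y)$ into an $\Ainf$-bimodule over it. His main theorem is a quasi-isomorphism
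\begin{equation}\label{linformula}
\Cj(Y_0)\boxtimes\Cj(Y_1)\simeq \Cj(Y_0\#Y_1),
\end{equation}
where $\boxtimes$ is the $\Ainf$-tensor product. It yields an Eilenberg-Moore spectral sequence
\begin{equation}\label{EM}
E^2_{p,*}=\Tor^{\Rin}_{p,*}\big(\HSf(Y_0),\HSf(Y_1)\big)\ \Longrightarrow\ \HSf(Y_0\#Y_1).
\end{equation}
Both statements are infinite in nature. The left hand side of (\ref{linformula}) involves all the higher compositions, and it remains infinite dimensional in a fixed degree even after each complex is replaced by its homology. The page $E^2$ usually has infinitely many nonzero columns. In the sequel \cite{LinNF}, Lin describes several Massey products and uses them to analyze (\ref{EM}) when one summand belongs to a special class, the manifolds of simple type.

\medskip
The goal of this paper is to make both statements finite for arbitrary summands. The first step is a complete description of the $\Ainf$-structures involved.

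\begin{thm}\label{model}
The $\Ainf$-algebra $\Cj(S^3)$ is quasi-isomorphic to the commutative differential graded (dg) algebra
\begin{equation*}
\B=\F[Q,U],\qquad \deg U=-2,\qquad \partial Q=0,\quad \partial U=Q^3.
\end{equation*}
Each group $\HSf(Y,\spin)$ carries $\F$-linear operators $U$ and $W$ of degree $-2$ such that
\begin{equation}\label{relations}
QU=UQ,\qquad V=U^2+Q^2W+QWQ+WQ^2,
\end{equation}
and $Q,U,W$ determine the right $\Ainf$-module $\Cj(Y,\spin)$ up to quasi-isomorphism. Conversely, every graded $\Rin$-module admitting such operators is the homology of a right $\Ainf$-module over $\Cj(S^3)$. The same statements hold for left modules.
\end{thm}

The operators are given by the explicit formulas (\ref{UW}) in the compositions $m_3$ and $m_4$ of a minimal model. They depend on the model, and any choice can be used in what follows. Our main result is the following.

\begin{thm}\label{main}
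Let $Y_0$ and $Y_1$ be three manifolds with self-conjugate spin$^c$ structures $\spin_0$ and $\spin_1$, and set
\begin{equation*}
\mathsf{H}=\HSf(Y_0,\spin_0)\otimes_{\F}\HSf(Y_1,\spin_1).
\end{equation*}
Let $Q_0,U_0,W_0$ be the operators of the right module of $Y_0$, acting on the first factor, and let $Q_1,U_1,W_1$ be those of the left module of $Y_1$, acting on the second. Then $\HSf(Y_0\#Y_1,\spin_0\#\spin_1)$ is isomorphic to the homology of $\mathsf{H}\oplus\mathsf{H}\oplus\mathsf{H}\langle-1\rangle\oplus\mathsf{H}\langle-1\rangle$ with the differential
\begin{equation}\label{matrix}
\begin{pmatrix}
0&Q_0+Q_1&U_0+U_1&W_0+W_1\\
0&0&Q_0^2+Q_0Q_1+Q_1^2&U_0+U_1\\
0&0&0&Q_0+Q_1\\
0&0&0&0
\end{pmatrix}.
\end{equation}
This is an isomorphism of graded $\Rin$-modules, where $Q$ and $V$ act through the upper triangular matrices (\ref{action}).
\end{thm}

The complex in Theorem \ref{main} is finite dimensional in each degree. It is the $\Pin$ analogue of the formula of Bloom, Mrowka and Ozsv\'ath (see \cite[Section 2]{LinCS}), which computes the usual monopole Floer homology of a connected sum from the mapping cone of $U\otimes1+1\otimes U$. The construction behind it also controls the spectral sequence, in which $d_r$ denotes the differential lowering $p$ by $r$.

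\begin{thm}\label{collapse}
For all $(Y_0,\spin_0)$ and $(Y_1,\spin_1)$, the spectral sequence (\ref{EM}) satisfies
\begin{equation*}
d_r=0\ \text{ for }r\geq4,\qquad E^4_{p,*}=E^{\infty}_{p,*}=0\ \text{ for }p\geq4.
\end{equation*}
If one of the groups $\HSf(Y_i,\spin_i)$ has no $V$-torsion, then $E^4_{3,*}=0$ as well. The two general bounds are optimal: for $Y_0=Y_1=\Sigma(2,3,13)$ we have $d_3\neq0$ and $E^{\infty}_{3,*}\neq0$.
\end{thm}

To iterate connected sums one has to keep track of the whole bimodule. This can also be done with a finite amount of data, using the free associative dg algebra
\begin{equation*}
\T=\F\langle Q,U,W\rangle,\qquad \partial Q=0,\quad\partial U=Q^3,\quad\partial W=QU+UQ,
\end{equation*}
where $W$ has degree $-2$. We will see that $\T$ is also quasi-isomorphic to $\Cj(S^3)$.

\begin{thm}\label{free}
Each $\Ainf$-bimodule $\Cj(Y,\spin)$ is represented by a dg $\T$-bimodule $P(Y,\spin)$ which is free of finite rank as a graded right $\T$-module. For every $n$, the bimodule $\Cj(Y_0\#\cdots\#Y_n)$ is represented by the ordinary tensor product
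\begin{equation*}
P(Y_0)\otimes_{\T}\cdots\otimes_{\T}P(Y_n).
\end{equation*}
\end{thm}

Thus a Floer bimodule is encoded by four square matrices over $\T$, namely the differential and the left actions of $Q$, $U$ and $W$. For Manolescu's correction terms of a sum of two manifolds, which \cite{LinCS} and \cite{Sto} bound by inequalities, the operators of Theorem \ref{model} are already enough.

\begin{cor}\label{correction}
From the operators $Q_i,U_i,W_i$ alone one can construct dg $\B$-modules $P_0$ and $P_1$, free of finite rank over $\F[Q,U]$, such that
\begin{equation*}
\HSf(Y_0\#Y_1)\cong H_*(P_0\otimes_{\F[Q,U]}P_1)
\end{equation*}
as graded $\F[V^4]$-modules, where $V$ acts on the right hand side as $U^2$. In particular, for rational homology spheres these operators determine $\alpha,\beta$ and $\gamma$ of $Y_0\#Y_1$.
\end{cor}

Finite formulas are known in two neighboring theories. For involutive Heegaard Floer homology there is the formula of Hendricks, Manolescu and Zemke \cite{HMZ}. For rational homology spheres, Stoffregen \cite{Sto} computes with tensor products of the equivariant cellular chain complexes of Manolescu's spectra, and Pandit \cite{Pan} has identified Manolescu's groups with Lin's. Our results hold for all three manifolds, and Theorem \ref{main} is a formula on the Floer groups themselves. We are not aware of an earlier general collapse result for (\ref{EM}), even for homology spheres.

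Our arguments are algebraic, and all the gauge theory we need is quoted from Lin's work. The key input is his computation of one fourfold Massey product, which turns out to determine the whole $\Ainf$-algebra of $S^3$. We claim no novelty for the algebra $\B$ itself: to the best of our recollection it occurs, as a model for the singular cochains of $B\Pin$, in the first version of \cite{KPT}. The proof of Theorem \ref{collapse} uses ghost maps, a method due to Kelly \cite{Kelly} and Christensen \cite{Chr}; see \cite{Kur} for its use with cochain algebras of spaces.

\vspace{0.5cm}
\textbf{Plan of the paper.} Section \ref{review} collects the results we quote. In Section \ref{sphere} we identify the $\Ainf$-algebra of $S^3$ and prove Theorem \ref{model}, and in Section \ref{formula} we deduce Theorem \ref{main}. Section \ref{spectral} proves the bounds in Theorem \ref{collapse}, and Section \ref{finite} proves Theorem \ref{free} and Corollary \ref{correction}. The example showing that the bounds are optimal is worked out in Section \ref{compute}.

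\section{A review of the Floer-theoretic and algebraic background}\label{review}

All $\Ainf$-algebras and modules are homologically unital, and all dg algebras and dg modules are unital. Differentials have degree $-1$, and compositions with $n$ inputs have degree $n-2$. For a right module $M$ and a left module $N$ over an $\Ainf$-algebra $A$, the $\Ainf$-tensor product is the two-sided bar complex
\begin{equation*}
M\boxtimes N=\bigoplus_{n\geq0}M\otimes(A\langle1\rangle)^{\otimes n}\otimes N .
\end{equation*}
We write $\boxtimes_A$ when the algebra needs to be specified. The subcomplex $F_p$ is the sum of the terms with $n\leq p$, and (\ref{EM}) is the spectral sequence of this filtration.

\subsection{The input from Floer theory}
We use the following statements, for a fixed choice of admissible data on $S^3$. See Theorems 1 and 2, Proposition 6 and the proof of Corollary 3 in \cite{LinCS}, numbered as in the arXiv version, and the summary in \cite[Section 1]{LinNF}.

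\begin{enumerate}
\item[(L1)] $\Cj(S^3)$ is an $\Ainf$-algebra with homology $\Rin$. Each $\Cj(Y,\spin)$ is an $\Ainf$-bimodule over it, with compositions $m_{i,j}$ having $i-1$ algebra inputs on the left and $j-1$ on the right. Both induced actions on $\HSf(Y,\spin)$ are the usual one, which makes it a finitely generated $\Rin$-module.
\item[(L2)] There is a quasi-isomorphism (\ref{linformula}) of $\Ainf$-bimodules.
\item[(L3)] In $\Cj(S^3)$ the Massey product $\langle Q^2,Q,Q^2,Q\rangle$ consists of the single class $V$.
\end{enumerate}

For the second factor in (\ref{linformula}) Lin uses the opposite structure. This is understood whenever a manifold appears as a summand other than the first. It plays no role below, as we never use a relation between the structures on the two factors.

Because of transversality, Lin defines each operation only on a subcomplex of the relevant tensor product, whose inclusion is a quasi-isomorphism. The next lemma justifies treating the operations as everywhere defined.

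\begin{lemma}
The partially defined operations extend to the full tensor products so that the $\Ainf$-relations hold. This changes neither the homology of the $\Ainf$-tensor product nor its spectral sequence from $E^1$ on.
\end{lemma}
\begin{proof}
We extend first the algebra, then the bimodules and then the morphisms, each by induction on the number of inputs. Let $o:S\to C'$ be an operation defined on a subcomplex $S$ of the full tensor product $C$. Its $\Ainf$-relation reads $\partial o=c|_S$, where $c\in\Hom(C,C')$ is a sum of composites of operations that have already been extended. The relations for these imply that $c$ is a cycle. The restriction $\Hom(C,C')\to\Hom(S,C')$ is onto, and its kernel $\Hom(C/S,C')$ is acyclic. If $o'$ is any extension of $o$, then $\partial o'+c$ is a cycle in the kernel, so it equals $\partial k$ for some $k$ vanishing on $S$. We take $o'+k$ as the extension. Finally, the inclusion of Lin's tensor product in the full one is a filtered chain map, and a quasi-isomorphism on each $F_p/F_{p-1}$.
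\end{proof}

\subsection{Standard facts on $\Ainf$-algebras and modules}
We refer to \cite{LH} and \cite{Kel} for the following, and to \cite{KelDG} for derived categories of dg modules.

\begin{enumerate}
\item[(A1)] Quasi-isomorphisms are invertible up to homotopy and preserve Massey products. Pulling back along a quasi-isomorphism of algebras gives a bijection on quasi-isomorphism classes of (bi)modules. Every algebra has a strictly unital minimal model, that is, one with zero differential, and so does every (bi)module over such a model.
\item[(A2)] Quasi-isomorphisms of $A$, $M$ and $N$ induce filtered maps of $M\boxtimes_AN$ which are isomorphisms on $E^1$, hence on homology. For bimodules these maps respect the outer $\Ainf$-actions.
\item[(A3)] Over a dg algebra $D$, every $\Ainf$-(bi)module is quasi-isomorphic to a dg (bi)module, unique up to isomorphism in the derived category. Call a right dg module \textit{semifree} if it has an exhaustive filtration $0=P_{-1}\subset P_0\subset\cdots$ whose quotients have the form $C\otimes D$, with $C$ a complex of vector spaces. Quasi-isomorphisms between semifree modules are homotopy equivalences. If $P$ is homotopy equivalent to a semifree module, then $P\otimes_D-$ and $\Hom_D(P,-)$ preserve quasi-isomorphisms, and $P\boxtimes N\to P\otimes_DN$ is a quasi-isomorphism for every dg module $N$.
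\item[(A4)] Let $A=\F\oplus\bar A$ be strictly unital, with $\bar A$ closed under all compositions $\mu_k$. Let $\Omega$ be the free algebra on multilinear symbols $[a_1|\cdots|a_n]$, with $n\geq1$ and $a_i\in\bar A$, of degree $n-1+\sum\deg a_i$. Give it the differential
\begin{equation*}
\partial[a_1|\cdots|a_n]=\sum_{i=1}^{n-1}[a_1|\cdots|a_i][a_{i+1}|\cdots|a_n]+\sum_{i,k}[a_1|\cdots|\mu_k(a_i,\dots,a_{i+k-1})|\cdots|a_n].
\end{equation*}
The maps $(a_1,\dots,a_n)\mapsto[a_1|\cdots|a_n]$ form a quasi-isomorphism $A\to\Omega$. Every strictly unital $\Ainf$-module over $A$ is the pullback of a dg $\Omega$-module with the same underlying complex. For right and left modules respectively, the action is
\begin{equation*}
x\cdot[a_1|\cdots|a_n]=m_{n+1}(x,a_1,\dots,a_n),\qquad[a_1|\cdots|a_n]\cdot y=m_{n+1}(a_1,\dots,a_n,y).
\end{equation*}
\end{enumerate}

\section{The $\Ainf$-algebra of the three sphere}\label{sphere}

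We compare $\Cj(S^3)$ with $\B$ by mapping the free algebra $\T$ to both. In $\B$ we have $\partial(Q^iU^j)=jQ^{i+3}U^{j-1}$, so that $H_*(\B)=\Rin$ with $V=U^2$. Let $\rho:\T\to\B$ be the surjective map of dg algebras which fixes $Q$ and $U$ and sends $W$ to zero. We regard $\B$-modules as $\T$-modules through $\rho$.

We start with the standard bimodule resolution of a free algebra. Let $\Lambda$ be the vector space with basis $e_0,e_1,e_2,e_3$ in degrees $0,0,-1,-1$. On the free bimodule $\K=\T\otimes\Lambda\otimes\T$ set $\partial e_0=0$ and
\begin{equation}\label{res}
\begin{aligned}
\partial e_1&=Qe_0+e_0Q,\\
\partial e_2&=Ue_0+e_0U+Q^2e_1+Qe_1Q+e_1Q^2,\\
\partial e_3&=We_0+e_0W+Ue_1+e_1U+Qe_2+e_2Q.
\end{aligned}
\end{equation}
For a right dg $\T$-module $M$ and a left dg $\T$-module $N$ we put
\begin{equation*}
K(M,N)=M\otimes_{\T}\K\otimes_{\T}N=M\otimes\Lambda\otimes N.
\end{equation*}
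The spans of $e_0,\dots,e_i$ give $K(M,N)$ a four step filtration whose quotients are shifts of the complex $M\otimes N$. In particular $K$ preserves quasi-isomorphisms in each variable.

\begin{lemma}\label{resolution}
The formulas (\ref{res}) make $\K$ a dg bimodule. Let $D$ be $\T$ or $\B$, and let $M$ be a right dg $D$-module. Then $K(M,D)$ is semifree, and the map
\begin{equation*}
\eta:K(M,D)\to M,\qquad \eta(xe_0b)=xb,\qquad\eta(xe_ib)=0\ \text{ for }i>0,
\end{equation*}
is a quasi-isomorphism of dg $D$-modules. Furthermore, $\rho$ is a quasi-isomorphism.
\end{lemma}
\begin{proof}
As $\T$ is a tensor algebra, the kernel $J$ of the multiplication $\T e_0\T\to\T$ is the free graded bimodule on
\begin{equation*}
j_1=Qe_0+e_0Q,\qquad j_2=Ue_0+e_0U,\qquad j_3=We_0+e_0W.
\end{equation*}
It is a subcomplex, and
\begin{equation*}
\partial j_1=0,\qquad \partial j_2=Q^2j_1+Qj_1Q+j_1Q^2,\qquad\partial j_3=Uj_1+j_1U+Qj_2+j_2Q.
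\end{equation*}
So $\K$ is the mapping cone of the inclusion of $J$, and $\K\to\T$ is a quasi-isomorphism of dg bimodules. Both sides are semifree as left modules, so it is a homotopy equivalence of left modules. Tensoring with $M$ shows that $\eta$ is a quasi-isomorphism when $D=\T$. For either $D$, the four step filtration shows that $K(M,D)$ is semifree.

Next we consider $\rho$. By the above, $K(\F,\T)$ has homology $\F$, generated by $e_0$. The same is true for $K(\F,\B)=\Lambda\otimes\B$, in which
\begin{equation*}
\partial e_1=e_0Q,\qquad\partial e_2=e_0U+e_1Q^2,\qquad\partial e_3=e_1U+e_2Q.
\end{equation*}
Indeed, give length $0$ to $e_0$, length $1$ to $Q,U,e_1,e_2$ and length $2$ to $e_3$. The part of the differential which preserves length is the Koszul differential of the regular sequence $(Q,U)$, with homology $\F e_0$. The rest raises length, and the complex is finite dimensional in each degree, so the claim follows.

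Hence $K(\F,I)$ is acyclic, where $I=\ker\rho$. Now give weights $1,3,4$ to $Q,U,W$ and weights $0,1,3,4$ to $e_0,\dots,e_3$. The differentials and $\rho$ preserve weight. Suppose that $I$ is not acyclic, and let $n$ be minimal such that its weight $n$ part $I_n$ is not. The weight $n$ part of $K(\F,I)$ is filtered with quotients $I_n,I_{n-1},I_{n-3},I_{n-4}$, and the last three are acyclic. Its homology is then $H_*(I_n)\neq0$, a contradiction. So $\rho$ is a quasi-isomorphism.

Finally, if $M$ is a dg $\B$-module, then $K(M,\T)\to K(M,\B)$ is a quasi-isomorphism, and so is its composite with $\eta$. This gives the case $D=\B$.
\end{proof}

The element
\begin{equation*}
v=U^2+Q^2W+QWQ+WQ^2\in\T
\end{equation*}
is a cycle, because both $U^2$ and the sum of the other three terms have boundary $Q^3U+UQ^3$. As $\rho(v)=U^2$, we obtain $H_*(\T)=\F[Q,v]/(Q^3)$.

\medskip
Fix a strictly unital minimal model $(\Rin,\{\mu_n\})$ of $\Cj(S^3)$. A composition of elements of negative degree has degree at most $-2$, so (A4) applies with $\bar A$ the part of negative degree. Let $\Omega$ be the resulting dg algebra. Since $\Rin$ is spanned by $Q^2$ in degree $-2$ and vanishes in degree $-3$, we have
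\begin{equation*}
\mu_3(Q,Q,Q)=\epsilon Q^2,\qquad\mu_3(Q,Q^2,Q)=0
\end{equation*}
for some $\epsilon\in\F$. Consider the following elements of $\Omega$:
\begin{equation*}
q=[Q],\qquad u=[Q|Q^2]+q[Q|Q],\qquad w=[Q|Q^2|Q]+q[Q|Q|Q]+\epsilon[Q|Q^2].
\end{equation*}

\begin{prop}\label{rigid}
The assignment $(Q,U,W)\mapsto(q,u,w)$ defines a quasi-isomorphism of dg algebras $\varphi:\T\to\Omega$, with $\varphi_*[Q]=Q$ and $\varphi_*[v]=V$.
\end{prop}
\begin{proof}
By definition $\partial q=0$, and
\begin{align*}
\partial[Q|Q]&=q^2+[Q^2],\\
\partial[Q|Q^2]&=q[Q^2],\\
\partial[Q|Q^2|Q]&=q[Q^2|Q]+[Q|Q^2]q,\\
\partial[Q|Q|Q]&=q[Q|Q]+[Q|Q]q+[Q^2|Q]+[Q|Q^2]+\epsilon[Q^2].
\end{align*}
Therefore $\partial u=q^3$ and
\begin{equation*}
\partial w=[Q|Q^2]q+q[Q|Q]q+q[Q|Q^2]+q^2[Q|Q]=uq+qu.
\end{equation*}
So $\varphi$ is a map of dg algebras, and it sends the class of $Q$ to $Q$.

In $\B$ the Massey product $\langle Q^2,Q,Q^2,Q\rangle$ contains $U^2$. To see this, bound each of the three consecutive products by $U$. The two triple products $UQ^2+Q^2U$ and $UQ+QU$ then vanish at the chain level, and the resulting cycle is $U\cdot U$. By Lemma \ref{resolution}, the same Massey product in $\T$ contains $[v]$. By naturality, $\varphi_*[v]$ belongs to the Massey product in $\Omega$, so it equals $V$ by (L3). Hence the ring homomorphism $\varphi_*$ is an isomorphism.
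\end{proof}

\begin{proof}[Proof of Theorem \ref{model}]
We have quasi-isomorphisms
\begin{equation*}
\Cj(S^3)\simeq(\Rin,\{\mu_n\})\longrightarrow\Omega\stackrel{\varphi}{\longleftarrow}\T\stackrel{\rho}{\longrightarrow}\B.
\end{equation*}
Choose a strictly unital minimal model of the right module $\Cj(Y)$. By (A4) and Proposition \ref{rigid}, this makes $\HSf(Y)$ a right dg $\T$-module with zero differential. The generator $Q$ acts as usual, and
\begin{equation}\label{UW}
\begin{aligned}
xU&=m_3(x,Q,Q^2)+m_3(xQ,Q,Q),\\
xW&=m_4(x,Q,Q^2,Q)+m_4(xQ,Q,Q,Q)+\epsilon\, m_3(x,Q,Q^2).
\end{aligned}
\end{equation}
As the differential of the module vanishes, boundaries in $\Omega$ act as zero. Applying this to $qu+uq$ and to $\varphi(v)+[V]$ gives (\ref{relations}). The $\T$-module is determined by the three operators, and it determines $\Cj(Y)$ by (A1).

Conversely, operators satisfying (\ref{relations}) make a graded $\Rin$-module into a dg $\T$-module with zero differential on which $v$ acts as $V$. Its pullback to $\Cj(S^3)$ has the required homology. For left modules one uses the left actions of $q$, $u$ and $w$ in the same way.
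\end{proof}

\begin{remark}
If $xQ=0$, then $xU$ represents the Massey product $\langle x,Q,Q^2\rangle$. Lin shows in \cite[Theorem 2]{LinNF} that this product corresponds, through the Gysin sequence, to the action of $U$ on usual monopole Floer homology. This explains our notation.
\end{remark}

\section{The connected sum formula}\label{formula}

\begin{proof}[Proof of Theorem \ref{main}]
Let $M$ and $N$ be strictly unital right and left modules over $(\Rin,\{\mu_n\})$. We regard them also as dg modules over $\Omega$ and $\T$. There are quasi-isomorphisms
\begin{equation}\label{zigzag}
M\boxtimes_{\Rin}N\longrightarrow M\boxtimes_{\Omega}N\longleftarrow M\boxtimes_{\T}N\longleftarrow K(M,\T)\boxtimes_{\T}N\longrightarrow K(M,N).
\end{equation}
The first three are given by (A2), applied to (A4), Proposition \ref{rigid} and Lemma \ref{resolution} respectively. The last is given by (A3). All five complexes are exact functors of the dg $\Omega$-module $M$, and the four maps are natural in $M$.

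Take $M=H_0$ and $N=H_1$ to be minimal models of the Floer complexes of $Y_0$ and $Y_1$. By (L2) and (A2), the first complex in (\ref{zigzag}) computes $\HSf(Y_0\#Y_1)$. Since $H_0$ and $H_1$ have zero differential, the differential of $K(H_0,H_1)$ is read off from (\ref{res}), and it is the matrix (\ref{matrix}).

We turn to the module structure. Let $r$ be $Q$ or $V$. Its left action defines a strictly unital $\Ainf$-endomorphism $f$ of the right module $H_0$, with $f_1=r$. When $H_0$ is chosen as a strictly unital minimal model of the bimodule, this is
\begin{equation*}
f_n(x,a_1,\dots,a_{n-1})=m_{2,n}(r,x,a_1,\dots,a_{n-1}),
\end{equation*}
and for any other choice it is transported by an isomorphism of minimal models. By (L2), the action of $r$ on $\HSf(Y_0\#Y_1)$ is induced by $f\boxtimes1$. Equivalently, it is the connecting homomorphism obtained by applying $-\boxtimes_{\Rin}H_1$ to
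\begin{equation*}
0\longrightarrow H_0\longrightarrow\mathrm{Cone}(f)\longrightarrow H_0\langle\deg r+1\rangle\longrightarrow0.
\end{equation*}
Here $\mathrm{Cone}(f)$ has the compositions
\begin{equation*}
m_n((x,x'),a_1,\dots)=\big(m_n(x,a_1,\dots),\ f_n(x,a_1,\dots)+m_n(x',a_1,\dots)\big),
\end{equation*}
so this is an exact sequence of dg $\Omega$-modules. By the naturality of (\ref{zigzag}), we can compute the connecting homomorphism with $K(-,H_1)$ instead.

For $X\in\{Q,U,W\}$, write the action on the cone as $(x,0)X=(xX,r_X(x))$. By (\ref{UW}),
\begin{align*}
r_Q(x)&=f_2(x,Q),\\
r_U(x)&=f_3(x,Q,Q^2)+f_3(xQ,Q,Q)+m_3(r_Q(x),Q,Q),\\
r_W(x)&=f_4(x,Q,Q^2,Q)+f_4(xQ,Q,Q,Q)+m_4(r_Q(x),Q,Q,Q)+\epsilon f_3(x,Q,Q^2).
\end{align*}
Substituting in (\ref{res}), we find that $K(\mathrm{Cone}(f),H_1)$ is the mapping cone of the endomorphism
\begin{equation}\label{action}
\begin{pmatrix}
r&r_Q&r_U&r_W\\
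0&r&r_QQ_0+Q_0r_Q+r_QQ_1&r_U\\
0&0&r&r_Q\\
0&0&0&r
\end{pmatrix}
\end{equation}
of $K(H_0,H_1)$, where $r$ and the $r_X$ act on the first factor. So (\ref{action}) is a chain map, and it induces the action of $r$.
\end{proof}

\section{The Eilenberg-Moore spectral sequence}\label{spectral}

In this section we work in the derived category $\mathcal{D}(\B)$ of right dg $\B$-modules. The advantage of $\B$ is that $V=U^2$ is a central cycle. A module is \textit{free} if it is isomorphic in $\mathcal{D}(\B)$ to $Z\otimes\B$ for a graded vector space $Z$. For example, $C\otimes\B$ is free for every complex of vector spaces $C$. A morphism is a \textit{ghost} if it induces zero in homology. A morphism out of a free module is determined by its effect in homology, so it vanishes if it is a ghost. We need a statement of the same kind for morphisms into a free module.

\begin{lemma}\label{duality}
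For every dg $\B$-module $M$ and graded vector space $Z$, the map
\begin{equation*}
\Hom_{\mathcal{D}(\B)}(M,Z\otimes\B)\longrightarrow\Hom_{\Rin}(H_*(M),Z\otimes\Rin)
\end{equation*}
is surjective. It is bijective if $H_*(M)$ is free over $\F[V]$.
\end{lemma}
\begin{proof}
Let $S=\F[V]\subset\B$. The elements $Q^i$ and $Q^iU$ form a basis of $\B$ over $S$. As a complex of $S$-modules, $\B$ is the direct sum of the span of $1,Q,Q^2$ and a contractible complex. Let $\lambda:\B\to S$ be the coefficient of $Q^2$. This is a chain map, and $\lambda(ab)$ is a perfect $S$-bilinear pairing on $\Rin$. Hence, up to a grading shift,
\begin{equation*}
Z\otimes\B\longrightarrow\Hom_S(\B,Z\otimes S),\qquad z\otimes a\longmapsto\big(b\mapsto z\otimes\lambda(ab)\big)
\end{equation*}
is a quasi-isomorphism of dg $\B$-modules, inducing $Z\otimes\Rin\cong\Hom_S(\Rin,Z\otimes S)$. The functor $\Hom_S(\B,-)$ preserves quasi-isomorphisms and is right adjoint to restriction. So composition with $\lambda$ identifies the map in the statement with
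\begin{equation*}
\Hom_{\mathcal{D}(S)}(M,Z\otimes S)\longrightarrow\Hom_S(H_*(M),Z\otimes S).
\end{equation*}
By the universal coefficient theorem over the graded principal ideal domain $S$, this map is onto, and its kernel is a homogeneous part of $\mathrm{Ext}^1_S(H_*(M),Z\otimes S)$.
\end{proof}

\begin{prop}\label{ghost}
Every composite of four ghosts in $\mathcal{D}(\B)$ is zero. If $H_*(M)$ is free over $\F[V]$, then every composite of three ghosts starting at $M$ is zero.
\end{prop}
\begin{proof}
We recall the ghost lemma: if $L$ has a filtration by $k$ dg submodules with free quotients, then a composite of $k$ ghosts starting at $L$ is zero. Indeed, by induction the composite of the first $k-1$ vanishes on the penultimate submodule. It therefore factors through the last quotient, and any morphism out of this free module is killed by a further ghost. By Lemma \ref{resolution}, every $M$ is isomorphic to $L=K(M,\B)$, which has such a filtration with $k=4$. This proves the first claim.

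For the second, let $L'\subset L$ be the span of the terms involving $e_0,e_1,e_2$, and consider the projection
\begin{equation*}
\pi:L\longrightarrow L/L'=(M\otimes\B)\langle-1\rangle.
\end{equation*}
We claim that $\pi$ is a ghost. Since $V$ is a central cycle,
\begin{equation*}
\theta(xe_ib)=(xV)e_ib+xe_i(Vb)
\end{equation*}
defines a chain map of $L$. We have $\eta\theta=0$, so $\theta$ is zero in homology. Thus the image of $\pi_*$ in $H_*(M)\otimes\Rin$ is annihilated by $V\otimes1+1\otimes V$. This operator is injective, as one sees by looking at the highest power of $V$ in the second factor. Hence $\pi_*=0$.

If $H_*(M)$ is free over $\F[V]$, Lemma \ref{duality} now shows that $\pi$ is zero in $\mathcal{D}(\B)$. So $M$ is a retract of $L'$, to which the ghost lemma applies with $k=3$.
\end{proof}

\begin{proof}[Proof of the bounds in Theorem \ref{collapse}]
By Theorem \ref{model} and (A1)--(A3), the spectral sequence is that of $C=M\boxtimes_{\B}N$ for two dg $\B$-modules $M$ and $N$. Let $X=M\boxtimes_{\B}\B$, and for $p\geq0$ let $X_p=X/F_{p-1}X$. These are semifree right modules, and
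\begin{equation*}
X_p\otimes_{\B}N=C/F_{p-1}C.
\end{equation*}
The $E^1$ page of $X$ is the bar resolution of $H_*(M)$, whose terms are, up to shift, the free $\Rin$-modules $G_n=H_*(M)\otimes\Rin^{\otimes n}\otimes\Rin$. The $E^1$ page of $X_p$ is obtained by discarding the terms with $n<p$. Its $E^2$ page is therefore concentrated in column $p$, and
\begin{equation*}
H_*(X_p)=\mathrm{coker}(G_{p+1}\to G_p).
\end{equation*}
This has two consequences. First, every class in $H_*(X_p)$ comes from $F_pX/F_{p-1}X$, so the projection $X_p\to X_{p+1}$ is a ghost. Second, for $p\geq1$ the module $H_*(X_p)$ embeds in $G_{p-1}$, so it is free over $\F[V]$.

By Proposition \ref{ghost}, the projections $X_0\to X_4$ and $X_p\to X_{p+3}$, for $p\geq1$, vanish in $\mathcal{D}(\B)$. Their sources are semifree, so they are nullhomotopic. After tensoring with $N$, we find that the maps
\begin{align}
H_*(C)&\longrightarrow H_*(C/F_3C),\label{zero1}\\
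H_*(C/F_{p-1}C)&\longrightarrow H_*(C/F_{p+2}C),\qquad p\geq1,\label{zero2}
\end{align}
are zero. By (\ref{zero1}), every class in $H_*(C)$ comes from $F_3C$, so $E^{\infty}_{p,*}=0$ for $p\geq4$.

Now let $s\geq r\geq4$. A class in $E^r_{s,*}$ is represented by some $z\in F_sC$ with $\partial z\in F_{s-r}C$. Applying (\ref{zero2}) with $p=s-r+1$, we can write $z=\partial y+z'$ with
\begin{equation*}
z'\in F_{s-r+3}C\subset F_{s-1}C.
\end{equation*}
Then $\partial z=\partial z'$ is the boundary of an element of $F_{s-1}C$, so it represents zero in $E^r_{s-r,*}$. Hence $d_r=0$ for $r\geq4$, and $E^4=E^{\infty}$.

Finally, suppose that the finitely generated module $H_*(M)$ has no $V$-torsion. Then it is free over $\F[V]$, so already $X_0\to X_3$ is nullhomotopic, and $E^{\infty}_{3,*}=0$. The case of $H_*(N)$ is symmetric.
\end{proof}

\section{Finite free models}\label{finite}

\begin{lemma}\label{perturb}
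Let $H$ be a right dg $\T$-module with zero differential which is finitely generated over $\Rin$. Then $K(H,\T)$ is homotopy equivalent to a dg module $P$ whose underlying graded module is $Z\otimes\T$, where $Z=H_*(K(H,\F))$. The vector space $Z$ is finite dimensional.
\end{lemma}
\begin{proof}
Write the differential of $K(H,\T)$ as $\partial_0+\delta$, where $\partial_0$ is the differential of the tensor product of complexes $K(H,\F)\otimes\T$. The map $\delta$ is $\T$-linear and strictly lowers the degree of the factor $\T$. Choose a contraction $(\iota,\pi,h)$ of $K(H,\F)$ onto $Z$, and extend it $\T$-linearly. The map $h\delta$ preserves the total degree, so it strictly raises the degree of the factor $K(H,\F)$. The latter is bounded above, so $h\delta$ is locally nilpotent. The homological perturbation lemma (see \cite{Cra}) then gives the differential
\begin{equation*}
1\otimes\partial+\sum_{k\geq0}\pi\delta(h\delta)^k\iota
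\end{equation*}
on $Z\otimes\T$, together with a $\T$-linear homotopy equivalence with $K(H,\T)$.

To see that $Z$ is finite dimensional, let $L=K(H,\B)$. This is a semifree dg $\B$-module with homology $H$. By Lemma \ref{resolution}, $\eta:K(L,\B)\to L$ is a homotopy equivalence, so it induces a quasi-isomorphism
\begin{equation*}
K(L,\F)\longrightarrow L\otimes_{\B}\F=K(H,\F).
\end{equation*}
It commutes with the action of the central cycle $V$ through $L$. By the four step filtration, the homology of the source is finitely generated over $\F[V]$. On the target $V$ acts as zero. Hence $Z$ is finite dimensional.
\end{proof}

\begin{proof}[Proof of Theorem \ref{free}]
By (A3), the bimodule $\Cj(Y)$ is represented by a dg $\T$-bimodule $M$. Apply Lemma \ref{perturb} to $H=\HSf(Y)$ with the operators (\ref{UW}). The resulting module $P$ is homotopy equivalent to a semifree one, and it is isomorphic to $M$ in the derived category of right modules. So there is a quasi-isomorphism of right dg modules $P\to M$. Its mapping cone $C$ is acyclic and fits in an exact sequence
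\begin{equation}\label{cone}
0\longrightarrow M\longrightarrow C\longrightarrow P\langle1\rangle\longrightarrow0.
\end{equation}

Let $\mathcal{E}$ be the dg algebra of right $\T$-linear endomorphisms of $C$ which preserve $M$. The restriction $\mathcal{E}\to\mathrm{End}_{\T}(M)$ is onto, and its kernel $\Hom_{\T}(P\langle1\rangle,C)$ is acyclic. We claim that the left action $\T\to\mathrm{End}_{\T}(M)$ lifts to a map of dg algebras $\T\to\mathcal{E}$. We lift $Q$, $U$ and $W$ in this order. At each step the differential of the generator involves only earlier generators. So the boundary of an arbitrary lift differs from the required value by a cycle in the kernel, and we correct the lift by an element of the kernel bounding this cycle.

This makes (\ref{cone}) an exact sequence of dg bimodules. Since $C$ is acyclic, $P$ with the induced left action is isomorphic to $M$ in the derived category of bimodules, and we take it as $P(Y)$. By (A3), $P(Y)\boxtimes N$ is quasi-isomorphic to $P(Y)\otimes_{\T}N$ for every dg bimodule $N$. The formula for connected sums follows by applying (L2) repeatedly and using the associativity of $\boxtimes$.
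\end{proof}

\begin{proof}[Proof of Corollary \ref{correction}]
Let $P_0=P(Y_0)\otimes_{\T}\B$. As a right dg $\B$-module, it is constructed in Lemma \ref{perturb} from $Q_0,U_0,W_0$ only. Let $P_1$ be the left dg $\B$-module constructed in the mirror way from $Q_1,U_1,W_1$. As a $\T$-module it represents the left module of $Y_1$. Therefore
\begin{equation*}
P_0\otimes_{\B}P_1=P(Y_0)\otimes_{\T}P_1
\end{equation*}
computes $\HSf(Y_0\#Y_1)$. The action of $V$ is induced by the left action $\ell:P_0\to P_0$ of the cycle $v$.

The chain map $\ell$ is $\B$-linear, so it commutes with multiplication by $U^2$. By (L1) the two maps agree on $H_*(P_0)$, so $\ell+U^2$ is a ghost. By Proposition \ref{ghost},
\begin{equation*}
\ell^4+U^8=(\ell+U^2)^4
\end{equation*}
is nullhomotopic. Hence $V^4$ acts on $H_*(P_0\otimes_{\B}P_1)$ as $U^8$.

For a rational homology sphere $Y$, the correction terms are determined by the image of $p_*:\HSf(Y)\to\HSb(Y)$, see \cite[Section 1]{LinNF}. The target is a shift of $\Rin[V^{-1}]$, which has rank at most one in each degree, and the kernel is the $V$-torsion submodule. So the correction terms are determined by the set of degrees in which $\HSf(Y)$ has an element that is not $V$-torsion. This set depends only on the graded $\F[V^4]$-module.
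\end{proof}

\section{An explicit computation}\label{compute}

We complete the proof of Theorem \ref{collapse} by studying the connected sum of two copies of the Brieskorn sphere $Y=\Sigma(2,3,13)$.

\begin{prop}
As a graded vector space,
\begin{equation*}
\HSf(Y\#Y)\cong\Rin\oplus\F^4\oplus\F^2\langle-1\rangle.
\end{equation*}
In the spectral sequence (\ref{EM}) for $Y\#Y$ we have $E^{\infty}_{3,*}\neq0$ and $d_3\neq0$.
\end{prop}
\begin{proof}
By \cite[Theorem 2]{LinST}, the \textit{to} group of $Y$ is the direct sum of the \textit{to} group of $S^3$, which is the image of $i_*$, and a copy of $\F$ in degree $-1$ (before our shift). So the kernel of $i_*$ is a free $\Rin$-module of rank one, and its cokernel is $\F$. In our grading convention, the long exact sequence relating the three flavors gives
\begin{equation*}
\HSf(Y)\cong\Rin\oplus\F
\end{equation*}
as $\Rin$-modules, with both generators in degree zero.

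Let $M$ be a dg $\B$-module representing the right module $\Cj(Y)$. The generator of $\Rin$ defines a morphism $\B\to M$. By Lemma \ref{duality}, the projection to $\Rin$ is induced by a morphism $M\to\B$. Their composite is the identity of $\B$, so $M\cong\B\oplus M'$ in $\mathcal{D}(\B)$, with $H_*(M')=\F$. In the same way the left module splits as $\B\oplus N'$.

The spectral sequence is then a direct sum of four spectral sequences. The three involving a factor $\B$ are concentrated in column zero from $E^2$ on, and they contribute $\Rin\oplus\F^2$. The fourth is that of $M'\boxtimes N'$. On the minimal models of $M'$ and $N'$ the operators $Q,U,W$ vanish for degree reasons, so the matrix (\ref{matrix}) is zero. By (\ref{zigzag}),
\begin{equation}\label{FF}
H_*(M'\boxtimes N')\cong\F^2\oplus\F^2\langle-1\rangle,
\end{equation}
which proves the first claim.

The $E^2$ page of this summand is $\Tor^{\Rin}_{*,*}(\F,\F)$. We compute it by tensoring the periodic resolution of $\F$ over $\F[Q]/(Q^3)$ with the Koszul resolution over $\F[V]$. It has a basis of classes $a_p$, for $p\geq0$, and $b_p$, for $p\geq1$, where the index denotes the column and the total degrees are
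\begin{equation*}
\deg a_p=-\lfloor p/2\rfloor,\qquad\deg b_p=-3-\lfloor(p-1)/2\rfloor.
\end{equation*}
The only basis elements in total degrees $0$ and $-1$ are $a_0,a_1,a_2,a_3$. By (\ref{FF}) all four survive, and nothing else does. In particular $a_3$ is nonzero in $E^{\infty}_{3,*}$.

The class $b_1$ lies in column one, so it cannot support a differential. It must therefore be hit from total degree $-2$, which is spanned by $a_4$ and $a_5$. We proved in Section \ref{spectral} that $d_4=0$, so $d_3(a_4)=b_1\neq0$.
\end{proof}

\end{document}
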